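\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks]{hyperref}
\usepackage[top=25truemm,bottom=25truemm,left=30truemm,right=30truemm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\MB}{\mathcal{M}_{\mathrm{B}}}
\newcommand{\tMB}{\widetilde{\mathcal{M}}_{\mathrm{B}}}
\newcommand{\bSig}{\mathbf{\Sigma}}
\newcommand{\st}{{\mathrm{st}}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Sto}{\operatorname{\mathbb{S}to}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\frkC}{\mathfrak{C}}

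\title[A short proof of the unfolding theorem]
{A short proof of the unfolding theorem for wild character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Hiroe and Yamakawa: an untwisted wild
character variety is Poisson birationally equivalent to its tame unfolding,
provided that both are irreducible and have stable points. Working in a central
extension due to \v{S}evera, we reduce the comparison of the two-forms to one
telescoping product, for all pole orders at once. The same calculus shows that
the two stable loci meet.
\end{abstract}

\maketitle

\section{Introduction}

When an irregular singular point of a meromorphic connection is split into
regular ones, its Stokes data should turn into ordinary monodromy data.
Hiroe and Yamakawa~\cite{HY} made this precise at the level of moduli spaces.
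The purpose of this article is to give a simpler proof of their theorem.

We begin with the statement. Let $G$ be a connected complex reductive group and
$T$ a maximal torus with Lie algebra $\mathfrak t$. Consider an untwisted
irregular curve $\bSig=(\Sigma,\mathbf a;{}^1Q,\dots,{}^mQ)$. Thus $\Sigma$ is a
compact Riemann surface of genus $g$, and the $i$-th point of the finite set
$\mathbf a\subset\Sigma$ carries an irregular type
${}^iQ=\sum_{j=1}^{r_i}{}^iQ_jz_i^{-j}$ with ${}^iQ_j\in\mathfrak t$.
A conjugacy class $\calC=\prod_i\calC_i$ in $\prod_iZ_G({}^iQ)$ determines an
affine Poisson variety $\MB(\bSig,\ov\calC)$ and an open subset
$\MB^\st(\bSig,\calC)$ of stable points; see Section~\ref{sec:wcv}.

To unfold these data, choose elements ${}^it_j\in T$, $1\le j\le r_i$, with
\begin{equation}\label{eq:parameters}
 Z_G({}^it_j)=Z_G({}^iQ_j,\dots,{}^iQ_{r_i}),\qquad
 Z_G\bigl(h({}^it_1\cdots{}^it_{r_i})^{-1}\bigr)\subset Z_G({}^iQ)
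 \quad(h\in\calC_i).
\end{equation}
This is always possible (Appendix~\ref{app}). Write ${}^i\frkC_j$ for the
conjugacy class of ${}^it_j$ in $G$, write ${}^i\frkC_0$ for that of
$h({}^it_1\cdots{}^it_{r_i})^{-1}$, and put $\frkC=\prod_{i,j}{}^i\frkC_j$.
Let $\bSig'$ be the surface $\Sigma$ with $\sum_i(r_i+1)$ marked points, each of
irregular type zero.

\begin{theorem}\label{thm:main}
There is a Poisson morphism
$\Upsilon\colon\MB(\bSig,\ov\calC)\to\MB(\bSig',\ov\frkC)$.
If its target is irreducible and neither $\MB^\st(\bSig,\calC)$ nor
$\MB^\st(\bSig',\frkC)$ is empty, then $\Upsilon$ maps a dense open subset of
$\MB^\st(\bSig,\calC)$ isomorphically onto a dense open subset of the target.
In particular, if $\MB(\bSig,\ov\calC)$ is irreducible as well, then $\Upsilon$
is a Poisson birational equivalence.
\end{theorem}

The last assertion is \cite[Theorem~1.1]{HY}. Our proof rests on the identity
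\begin{equation}\label{eq:idea}
 t_0\,(t_1a_1b_1)\cdots(t_ra_rb_r)
 =(t_0w_1)\prod_{j=1}^r w_j^{-1}(t_ja_j)w_j,\qquad w_j=b_j\cdots b_r,
\end{equation}
which holds in every group. Read in $G$, it factors the monodromy around an
irregular point into $r+1$ elements of prescribed conjugacy classes. Read in a
central extension of the group of $G$-valued maps, it says that this
factorization preserves the two-forms.

Let us place this proof among earlier work. Klime\v{s}~\cite{Kli} found a
birational map between the character varieties of the fifth and sixth Painlev\'e
equations. Paul and Ramis~\cite{PR} proved it to be symplectic and asked for
analogues, and Hiroe~\cite{Hir} studied unfolding for moduli spaces of
connections. The general theorem, and the formula for $\Upsilon$ behind
\eqref{eq:idea}, are due to Hiroe and Yamakawa. They compute the two-form of a
conjugacy class in triangular charts, treat pole order one through an auxiliary
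quasi-Hamiltonian space and enriched conjugacy classes, and then induct on the
pole order by a further computation of two-forms \cite[Sections~5--7]{HY}.
Section~\ref{sec:local} below replaces all of these steps.

The central extension is \v{S}evera's~\cite{Sev}; see also
\cite[Proposition~4.7]{Mei}. Mellit~\cite{Mel} used the same cocycle to follow
two-forms through factorizations of matrices in tame character varieties.
Section~\ref{sec:stokes} is a direct version, without fission spaces or gluing,
of Boalch's regrouping of Stokes groups \cite[Sections~6 and~7]{Boa}, in the form
stated in \cite[Proposition~4.2]{HY}. Finally, one must know that some point is
stable on both sides. This is asserted without proof at the end of
\cite[Section~8]{HY}. It is not a formal consequence of the open immersion
(Remark~\ref{rmk:needed}), and Section~\ref{sec:ss} serves only to prove it.
No result of \cite{HY} is used.

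Throughout, $(\,,\,)$ is a fixed non-degenerate invariant symmetric bilinear form
on the Lie algebra of $G$. Varieties are complex and reduced. We write
$x^y=y^{-1}xy$, and the index in a product $\prod$ increases from left to right.

\section{Quasi-Hamiltonian geometry}\label{sec:qh}

In this section we express the standard quasi-Hamiltonian two-forms as products
in a group. Signs are as in \cite{Boa}.

\subsection{\v{S}evera's group}

For morphisms $f,f'$ from a smooth variety $W$ to $G$, define a two-form
$c(f,f')=(f^{-1}df,\,df'\,f'^{-1})$. Then $c(f,f^{-1})=0$, and both
$c(f,f')+c(ff',f'')$ and $c(f,f'f'')+c(f',f'')$ expand to
\[
 c(f,f')+c(f',f'')+\bigl(f^{-1}df,\Ad_{f'}(df''\,f''^{-1})\bigr).
\]
Hence the pairs $(f,\omega)$, where $f\colon W\to G$ and $\omega$ is a two-form
on $W$, form a group $\calG(W)$ under the law
\[
 (f,\omega)(f',\omega')=\bigl(ff',\ \omega+\omega'-\tfrac12c(f,f')\bigr).
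\]
The elements $(1,\omega)$ are central. Put $\hat f=(f,0)$, so that
$\hat f^{-1}=\wh{f^{-1}}$, and put $\xi^f=\hat f^{-1}\xi\hat f$ for
$\xi\in\calG(W)$. As $\hat f\hat f'$ and $\wh{ff'}$ differ by a central element,
we have $(\xi^f)^{f'}=\xi^{ff'}$.

\begin{lemma}\label{lmm:rules}
\textup{(1)} Let $f_1,\dots,f_n$ take values in a parabolic subgroup $P$, and let
$\varpi$ be the projection of $P$ onto a Levi subgroup. Then
$\hat f_1\cdots\hat f_n$ and $\wh{\varpi f_1}\cdots\wh{\varpi f_n}$ have the same
two-form.

\textup{(2)} We have $\hat f\hat f'=\wh{ff'}$ if one of $f,f'$ is constant, or if
both take values in the same unipotent subgroup.
\end{lemma}

\begin{proof}
The kernel of $d\varpi$ is orthogonal to the Lie algebra of $P$. So
$c(f,f')=c(\varpi f,\varpi f')$ for $P$-valued maps, which gives (1).
In (2) the constant case is clear. The other case follows from (1), since a
unipotent subgroup lies in the unipotent radical of a Borel subgroup.
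\end{proof}

\subsection{Fusion and conjugacy classes}

A quasi-Hamiltonian $G$-space is a smooth $G$-variety $W$ with a moment map
$\mu\colon W\to G$ and a two-form $\omega$, subject to the axioms of \cite{AMM},
which we shall never have to verify. We regard the structure $(\mu,\omega)$ as an
element of $\calG(W)$. The usual definitions \cite[Section~2]{Boa} then read as
follows.

The \emph{fusion product} $W_1\circledast W_2$ is $W_1\times W_2$ with the
structure $(\mu_1,\omega_1)(\mu_2,\omega_2)$. The \emph{internally fused double}
$\mathbb D(G)$ is $G\times G$, with coordinates $(A,B)$ and structure
$[\hat A,\hat B]=\hat A\hat B\hat A^{-1}\hat B^{-1}$.
The \emph{conjugacy class} of $x\in G$ has the inclusion as moment map. Its
two-form is the one whose pullback along $C\mapsto x^C$ is
$\frac12(dC\,C^{-1},\Ad_x(dC\,C^{-1}))=-\frac12c(C^{-1},xC)$.

For a morphism $M$ from $W$ to a conjugacy class, let $\omega_M$ be the pullback
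of the two-form of the class, and put $\wt M=(M,\omega_M)$. For constant $x$ and
any $f\colon W\to G$,
\begin{equation}\label{eq:class}
 \wt{x^f}=\hat x^f,\qquad \wt{M^f}=\wt M^f.
\end{equation}
The first formula restates the definition. It implies the second, because
\'etale locally $M$ has the form $x^{f'}$.

\section{Wild character varieties}\label{sec:wcv}

In this section we recall Boalch's construction~\cite{Boa}, in the notation
of \cite{HY}.

Given an irregular type $Q=\sum_{j=1}^rQ_jz^{-j}$, consider the Levi subgroups
\[
 H=H_1\subset\dots\subset H_r\subset H_{r+1}=G,\qquad H_j=Z_G(Q_j,\dots,Q_r).
\]
The \emph{level} of a root $\alpha$ is the pole order of $\alpha(Q)$, taken to be
$0$ if $\alpha(Q)=0$. The roots of $H_j$ are those of level less than $j$.
A root of level $k\ge1$ \emph{supports} a direction $\theta$ if its leading term
\[
 \ell_\alpha(\theta)=\alpha(Q_k)e^{-\sqrt{-1}k\theta}
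\]
is real and negative, and $\theta$ is then called \emph{singular}. Let
$0\le d_1<\dots<d_s<2\pi$ be the singular directions. The roots supporting $d_i$
are the roots of a unipotent subgroup $\Sto_i$ normalized by $H$.

Put $\calA(Q)=G\times H\times\prod_i\Sto_i$, with coordinates $(C,h,(S_i))$.
An element $x\in G$ acts by $C\mapsto Cx^{-1}$, and $k\in H$ acts by
$(C,h,(S_i))\mapsto(kC,khk^{-1},(kS_ik^{-1}))$.
Write $b=hS_s\cdots S_1$ and $C_i=S_i\cdots S_1C$. By \cite[Theorem~7.6]{Boa},
$\calA(Q)$ is a quasi-Hamiltonian $G\times H$-space with moment map
$(\mu,h^{-1})$, where $\mu=b^C$, and with two-form given by
\[
 2\omega=\bigl(dC\,C^{-1},\,db\,b^{-1}+\Ad_b(dC\,C^{-1})\bigr)
 +(dC_s\,C_s^{-1},h^{-1}dh)-\sum_{i=1}^s(C_i^{-1}dC_i,C_{i-1}^{-1}dC_{i-1}).
\]
Term by term, the right-hand side is
$-c(C^{-1},bC)-c(h,C_s)-\sum_ic(S_i,C_{i-1})$. These are the terms that appear
when $\hat C^{-1}\hat h\hat S_s\cdots\hat S_1\hat C$ is multiplied out from the
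right. Therefore
\begin{equation}\label{eq:wild}
 (\mu,\omega)=(\hat h\,\hat S_s\cdots\hat S_1)^C.
\end{equation}

For a conjugacy class $\calC$ of $H$, let
$\calA_\calC(Q)\subset\calA_{\ov\calC}(Q)$ be the quotients of the loci
$h\in\calC$ and $h\in\ov\calC$ by the free action of $H$. The second is affine,
and the first is open and dense in it. Fixing an element $h\in\calC$ gives
\[
 \calA_\calC(Q)=\Bigl(G\times\prod_i\Sto_i\Bigr)\Big/Z_H(h).
\]
By reduction \cite[Theorem~5.1]{AMM}, this is a quasi-Hamiltonian $G$-space whose
structure pulls back to \eqref{eq:wild}, with $h$ constant. For $Q=0$ it is the
conjugacy class $\calC$ itself.

For an irregular curve $\bSig$ and a class $\calC=\prod_i\calC_i$, put
\[
 \tMB(\bSig,\calC)=\mathbb D(G)^{\circledast g}\circledast
 \calA_{\calC_1}({}^1Q)\circledast\dots\circledast\calA_{\calC_m}({}^mQ).
\]
It is open and dense in the affine variety
$\tMB(\bSig,\ov\calC)=G^{2g}\times\prod_i\calA_{\ov\calC_i}({}^iQ)$, to which its
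moment map $\mu$ extends. Let $X=\mu^{-1}(1)\subset\tMB(\bSig,\ov\calC)$.
Let $X^\st$ be the set of points of $X\cap\tMB(\bSig,\calC)$ whose $G$-orbit is
closed in $X$ and has dimension $\dim[G,G]$. The wild character varieties are the
affine quotient $\MB(\bSig,\ov\calC)=X/G$ and the image $\MB^\st(\bSig,\calC)$ of
$X^\st$ in it. Here we have reduced by $G$ last; the two reductions commute.

We use two standard features of the construction; see \cite[Section~5]{AMM},
\cite[Sections~6 and~10]{AKSM} and \cite[Theorem~1.C]{LBS}.
\begin{enumerate}
\item[(W1)] The variety $\tMB(\bSig,\ov\calC)$ carries a quasi-Poisson bracket,
which on $\tMB(\bSig,\calC)$ is determined pointwise by the action, the moment map
and the two-form. The Poisson bracket on $X/G$ is obtained by bracketing
invariant functions and restricting to $X$.
\item[(W2)] The set $X^\st$ is smooth and open in $X$. It is the full preimage of
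the open set $\MB^\st(\bSig,\calC)$, which is its geometric quotient. The kernel
of the two-form on $X^\st$ is the tangent space to the orbits. If $X^\st$ is
nonempty, the rank of this form and the dimension of $\MB^\st(\bSig,\calC)$ are
everywhere equal to
\[
 \delta=\dim\tMB(\bSig,\calC)-2\dim[G,G].
\]
\end{enumerate}

\section{Triangular decomposition of Stokes data}\label{sec:stokes}

In this section we regroup the Stokes factors of $Q$ into $2r$ triangular ones.

\begin{proposition}\label{prp:stokes}
There are subgroups $U_1^\pm\supset\dots\supset U_r^\pm$, where $U_j^+$ and $U_j^-$
are the unipotent radicals of opposite parabolic subgroups with Levi subgroup
$H_j$, and an $H$-equivariant isomorphism
\[
 \prod_{i=1}^s\Sto_i\longrightarrow E\coloneqq\prod_{j=1}^r(U_j^+\times U_j^-),
 \qquad(S_i)\longmapsto(u_j^+,u_j^-),
\]
such that $\hat S_s\cdots\hat S_1=\prod_j\hat u_j^+\hat u_j^-$.
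\end{proposition}

\begin{proof}
For unipotent subgroups $N_i$ normalized by $H$, let the \emph{word}
$[N_1]\cdots[N_l]$ stand for the $H$-variety $\prod_iN_i$, with coordinates $n_i$,
together with the element $\hat n_1\cdots\hat n_l$. Write $\sim$ for the existence
of an $H$-equivariant isomorphism matching these elements. This relation is
compatible with concatenation, and Lemma~\ref{lmm:rules}(2) gives two moves.
\begin{enumerate}
\item[(a)] If the roots of $N_1,\dots,N_l$ partition those of another such group
$N$, then $[N_1]\cdots[N_l]\sim[N]$ by multiplication. Indeed, each of these
groups is, as a variety, the product of its root subgroups in any order
\cite[14.4]{Bor}.
\item[(b)] If $N$ normalizes $N'$, then $NN'$ is unipotent, and
$[N][N']\sim[N'][N]$ by $(n,n')\mapsto(nn'n^{-1},n)$.
\end{enumerate}

For a nonsingular direction $\theta$, let $U_j^\pm(\theta)$ be generated by the
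root subgroups of level at least $j$ with
$\pm\operatorname{Im}\ell_\alpha(\theta)>0$. For small $\varepsilon>0$, these are
the roots on which the real linear form
$\alpha\mapsto\operatorname{Im}\sum_{k\ge j}\alpha(Q_k)
(\varepsilon e^{\sqrt{-1}\theta})^{-k}$ has sign $\pm$, and this form vanishes on
the roots of $H_j$. So $U_j^\pm(\theta)$ are the unipotent radicals of opposite
parabolic subgroups with Levi subgroup $H_j$. Choose $\theta_0$ such that all
$d_i$ lie in $(\theta_0,\theta_0+2\pi)$ and no direction in
$\theta_0+\pi\mathbb Q$ is singular. Put
\[
 U_j^\pm=U_j^\pm(\theta_0),\qquad V_k^\pm=U_k^\pm\cap H_{k+1},\qquad
 \Pi_k=[\Sto_s\cap H_{k+1}]\cdots[\Sto_1\cap H_{k+1}].
\]
The roots of $V_k^\pm$ are the roots of $U_1^\pm$ of level $k$, and $H_k$
normalizes $V_k^\pm$.

Fix $1\le k\le r$ and cut $(\theta_0,\theta_0+2\pi)$ into $2k$ arcs of length
$\pi/k$. Let $I=(\theta,\theta')$ be one of them and $\alpha$ a root of level
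between $1$ and $k$. Along $I$, the number $\ell_\alpha$ turns clockwise through
an angle of at most $\pi$. So $\alpha$ supports at most one direction in $I$, and
it supports one exactly when it is a root of
\[
 N_I=H_{k+1}\cap U_1^-(\theta)\cap U_1^+(\theta').
\]
At level $k$ the angle is exactly $\pi$. Hence the roots of $N_I$ of level $k$ are
those of $V_k^-$ on the first arc, those of $V_k^+$ on the second, and so on.
Writing $\Pi_k(I)$ for the subword with $d_i\in I$, we get from (a)
\[
 \Pi_k(I)\sim[N_I]\sim\Pi_{k-1}(I)\,[V_k^\mp].
\]
Concatenate over the arcs, the first arc being rightmost. By (b) the letters of
$\Pi_{k-1}$ can be moved to the left, so
$\Pi_k\sim\Pi_{k-1}([V_k^+][V_k^-])^k$. The word $\Pi_0$ is trivial, and letters
$[V_k^\pm]$ of different levels commute by (b). Thus, using (a) once more,
\[
 \Pi_r\sim\prod_{k=1}^r\bigl([V_k^+][V_k^-]\bigr)^k
 \sim\prod_{j=1}^r\Bigl(\prod_{k\ge j}[V_k^+]\prod_{k\ge j}[V_k^-]\Bigr)
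 \sim\prod_{j=1}^r[U_j^+][U_j^-].\qedhere
\]
\end{proof}

\section{Unfolding: Local case}\label{sec:local}

In this section we unfold a single irregular type $Q$ of pole order $r\ge1$.
We need the following classical fact (compare \cite[Lemma~5.1]{HY}).

\begin{lemma}\label{lmm:orbit}
Let $t\in G$ normalize a unipotent subgroup $U$ with $Z_G(t)\cap U=\{1\}$.
Then the equation $t^x=tu$ defines an automorphism $x\mapsto u$ of the variety
$U$, and $\wt{tu}=\hat t\,\hat u$.
\end{lemma}

\begin{proof}
The group $U$ acts on $tU$ by conjugation, and $t$ has trivial stabilizer.
Orbits of unipotent groups on affine varieties are closed \cite[4.10]{Bor}, so by
dimension the orbit of $t$ is $tU$. The orbit map is therefore an isomorphism.
By \eqref{eq:class} and Lemma~\ref{lmm:rules}(2),
$\wt{tu}=\hat x^{-1}\hat t\hat x=\hat t\;\wh{t^{-1}x^{-1}t}\;\hat x=\hat t\,\hat u$.
\end{proof}

Let $\calC$ be a conjugacy class of $H$, and let $t_1,\dots,t_r\in T$ satisfy
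\eqref{eq:parameters}. Since $Z_G(t_j)=H_j$, each $t_j$ is central in $H$.
In the coordinates $(C,h,(u_j^\pm))$ on $\calA(Q)$ given by
Proposition~\ref{prp:stokes}, put $\tau_j=t_{j+1}\cdots t_r$ and
\[
 t_0=h\tau_0^{-1},\qquad a_j=\tau_ju_j^+\tau_j^{-1},\qquad
 b_j=\tau_ju_j^-\tau_j^{-1},\qquad w_j=b_j\cdots b_r.
\]
The $(a_j,w_j)\in U_j^+\times U_j^-$ are again $H$-equivariant coordinates on $E$.
Following \cite{HY}, define
\[
 M_0=(t_0w_1)^C,\qquad M_j=(t_ja_j)^{w_jC}\quad(1\le j\le r).
\]
For $h\in\calC$ and $0\le j\le r$, let $\frkC_j$ be the conjugacy class of $t_j$
in $G$.

\begin{theorem}\label{thm:local}
The maps $M_j$ define a $G$-equivariant morphism
$\calA_{\ov\calC}(Q)\to\prod_{j=0}^r\ov\frkC_j$. It restricts to an open immersion
\[
 \calA_\calC(Q)\longrightarrow
 \frkC_0\circledast\frkC_1\circledast\dots\circledast\frkC_r
\]
which preserves the moment maps and the two-forms.
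\end{theorem}

\begin{proof}
The $M_j$ are $H$-invariant and $G$-equivariant. For $h\in\calC$, condition
\eqref{eq:parameters} lets us apply Lemma~\ref{lmm:orbit} to $(t_0,U_1^-)$ and to
each $(t_j,U_j^+)$. Hence $M_j\in\frkC_j$, and the first assertion follows by
taking closures.

Now fix $h\in\calC$. Then $t_0$ is constant, and $\calA_\calC(Q)=(G\times E)/K$
with $K=Z_H(h)=Z_G(t_0)$. In the group $\calG(G\times E)$ we have
\begin{align*}
 \wt M_0\wt M_1\cdots\wt M_r
 &=\Bigl(\hat t_0\hat w_1\prod_{j=1}^r\hat w_j^{-1}\hat t_j\hat a_j\hat w_j\Bigr)^C
 &&\text{by \eqref{eq:class} and Lemma~\ref{lmm:orbit}}\\
 &=\Bigl(\hat t_0\prod_{j=1}^r\hat t_j\hat a_j\hat b_j\Bigr)^C
 =\Bigl(\hat h\prod_{j=1}^r\hat u_j^+\hat u_j^-\Bigr)^C
 &&\text{by Lemma~\ref{lmm:rules}(2).}
\end{align*}
The left-hand side is the pullback of the structure of the fusion product, and
the last expression is \eqref{eq:wild} by Proposition~\ref{prp:stokes}.
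So the moment maps and the two-forms agree.

It remains to see that the map is an open immersion. Define $y\in U_1^-$ by
$t_0^y=t_0w_1$, and replace the coordinate $C$ by $D=yC$; this change is
$K$-equivariant. Then $M_0=t_0^D$ and $M_j=(M_j')^D$, where
$M_j'=(t_ja_j)^{w_jy^{-1}}$. The same two formulas, with $M_j'$ arbitrary,
identify $\prod_{j\ge0}\frkC_j$ with $(G\times\prod_{j\ge1}\frkC_j)/K$. It is
therefore enough to show that $(M_j')\colon E\to\prod_{j\ge1}\frkC_j$ is an open
immersion.

Multiplication embeds $H_j\times U_j^+\times U_j^-$ as an open subset of $G$
\cite[14.21]{Bor}. So, by Lemma~\ref{lmm:orbit}, the map $(a,w)\mapsto(t_ja)^w$ is
an isomorphism from $U_j^+\times U_j^-$ onto an open subset $\Omega_j$ of
$\frkC_j\simeq H_j\backslash G$. Since $w_1\mapsto w_1y^{-1}=t_0^{-1}y^{-1}t_0$ is
an automorphism of the variety $U_1^-$, the map $(a_1,w_1)\mapsto M_1'$ is an
isomorphism onto $\Omega_1$. In particular $y$ is a regular function of $M_1'$.
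Hence $E$ is mapped isomorphically onto the open set defined by
$M_1'\in\Omega_1$ and $(M_j')^y\in\Omega_j$ for $j\ge2$.
\end{proof}

\section{Semisimplification and the two-form}\label{sec:ss}

In this section we show that the tame two-form depends only on the
semisimplification of a representation.

We shall make pointwise choices algebraic in the usual way. Suppose that $W$ is
irreducible and that a constructible subset of a product $W\times V$ has dense
image in $W$. Then this subset contains a smooth irreducible subvariety $W'$ of
dimension $\dim W$ which dominates $W$: spread out a closed point of the generic
fiber. We call the passage from $W$ to $W'$ a \emph{base change}. It is
generically \'etale, so it affects neither equalities between two-forms nor their
generic ranks. In the rest of this section $W$ is smooth and irreducible, and
$P_0\supset T$ is a Borel subgroup.

The next lemma is the group analogue of the isotropy of orbital varieties
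\cite[Section~3.3]{CG}.

\begin{lemma}\label{lmm:borel}
If $M\colon W\to P_0$ takes values in one conjugacy class of $G$, then
$\wt M=\hat M$.
\end{lemma}

\begin{proof}
Let $\varpi\colon P_0\to T$ be the projection. The map $\varpi M$ is constant,
since its values are conjugate to the semisimple parts of those of $M$, and a
conjugacy class meets $T$ in a finite set. So for any $p\colon W\to P_0$, the
elements $\wh{\varpi M}$ and $\wh{\varpi p}$ commute. By
Lemma~\ref{lmm:rules}(1), the two-form of $\hat p^{-1}\hat M\hat p$ is zero, and
\eqref{eq:class} gives $\omega_{M^p}=\omega_M$.

Let $x$ be a value of $M$. By the Bruhat decomposition, after a base change we
have $M^p=x^{qn}$ with $p,q\colon W\to P_0$ and a constant $n\in G$. Applying the
first paragraph to $M$ and to the constant map $x$, and using the $G$-invariance
of the two-form, we get $\omega_M=\omega_{M^p}=\omega_{x^q}=\omega_x=0$.
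\end{proof}

List the factors of $\frkC$ in order as $\frkC_1,\dots,\frkC_n$. Then
$\MB(\bSig',\ov\frkC)=Y/G$, where
\[
 Y=\Bigl\{(A_l,B_l,M_k)\in G^{2g}\times\prod_k\ov\frkC_k\Bigm|
 \prod_l[A_l,B_l]\prod_kM_k=1\Bigr\}.
\]
Let $\pi\colon Y\to Y/G$ be the quotient map. Call a morphism $\rho\colon W\to Y$
a \emph{family} if each $M_k$ takes values in a single conjugacy class. Since
$\ov\frkC_k$ is a finite union of classes, any morphism becomes a family when $W$
is shrunk. A family has a two-form $\omega_\rho$, defined by
\begin{equation}\label{eq:family}
 (1,\omega_\rho)=\prod_l[\hat A_l,\hat B_l]\prod_k\wt M_k.
\end{equation}
If the classes are the $\frkC_k$ themselves, this is the pullback of the two-form
of $\tMB(\bSig',\frkC)$.

\begin{proposition}\label{prp:ss}
If $\rho,\rho'\colon W\to Y$ are families with $\pi\rho=\pi\rho'$, then
$\omega_\rho=\omega_{\rho'}$.
\end{proposition}

\begin{proof}
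Two operations leave $\omega_\rho$ unchanged. The first is conjugation by a
morphism $f\colon W\to G$. By \eqref{eq:class}, and because central factors cancel
in commutators, it conjugates the element \eqref{eq:family} by $\hat f$. But this
element is central.

The second is the Levi projection. Suppose that all entries of $\rho$ lie in a
parabolic subgroup $P\supset P_0$, and let $\varpi$ be the projection onto its Levi
subgroup containing $T$. Then $\varpi\rho$ is a limit of conjugates of $\rho$, so
it maps to $Y$, and we may assume that it is a family. Every element of $P$ is
$P$-conjugate into $P_0$. After a base change, therefore, $M_k=q_k^{p_k}$ with
$q_k\colon W\to P_0$ and $p_k\colon W\to P$. By Lemma~\ref{lmm:borel} and
\eqref{eq:class},
\[
 \wt M_k=\hat p_k^{-1}\hat q_k\hat p_k,\qquad
 \wt{\varpi M_k}=\wh{\varpi p_k}^{\,-1}\,\wh{\varpi q_k}\,\wh{\varpi p_k}.
\]
Substituting in \eqref{eq:family} and applying Lemma~\ref{lmm:rules}(1), we obtain
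$\omega_{\varpi\rho}=\omega_\rho$.

By the Hilbert--Mumford theorem \cite[Theorem~1.4]{Kem}, every point of $Y$ tends
to a point with closed orbit under some one-parameter subgroup. Conjugate this
subgroup to a dominant cocharacter of $T$. We find that a conjugate of the point
has its entries in one of the finitely many $P\supset P_0$, and that its Levi
projection has closed orbit. Having closed orbit is a constructible condition, as
it means that the orbit has minimal dimension in its fiber of $\pi$. So after a
base change and the two operations, we may assume that all values of $\rho$, and
likewise of $\rho'$, have closed orbits. Each fiber of $\pi$ contains only one
closed orbit. After one more base change, $\rho'=\rho^f$ for some
$f\colon W\to G$, and the result follows.
\end{proof}

\section{Unfolding of wild character varieties}\label{sec:global}

We can now pass to the quotients. Let $X$ and $Y$ be as in
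Sections~\ref{sec:wcv} and~\ref{sec:ss}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:local} at each marked point with $r_i\ge1$, and take the
identity on the other factors. This gives a $G$-equivariant morphism
\[
 \wt\Upsilon\colon\tMB(\bSig,\ov\calC)\longrightarrow\tMB(\bSig',\ov\frkC).
\]
It restricts to an open immersion $\tMB(\bSig,\calC)\to\tMB(\bSig',\frkC)$
preserving the moment maps and the two-forms. By (W1) and density, $\wt\Upsilon$
preserves the moment maps and the brackets everywhere. It thus induces a Poisson
morphism $\Upsilon\colon X/G\to Y/G$. Moreover it embeds $X^\st$ as an open subset
of $Y$, and the number $\delta$ in (W2) is the same on both sides.

Assume that $Y/G$ is irreducible and that $X^\st$ and $Y^\st$ are nonempty. Then
$\dim Y/G=\delta$. Let $W$ be any irreducible component of $X^\st$. The family
$\rho=\wt\Upsilon|_W$ has a two-form of rank $\delta$ by (W2). Let $\Gamma$ be the
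closure of $\pi\rho(W)$, and choose a smooth irreducible subvariety
$\Gamma'\subset W$ of dimension $\dim\Gamma$ which dominates $\Gamma$. There are a
base change $e\colon W'\to W$ and a morphism $f\colon W'\to\Gamma'$ with
$\pi\rho e=\pi\rho f$. Proposition~\ref{prp:ss} gives
\[
 e^*\omega_\rho=f^*(\omega_\rho|_{\Gamma'}).
\]
Comparing generic ranks, we get $\delta\le\dim\Gamma$. Hence $\Gamma=Y/G$, so
$\pi\rho(W)$ meets $\MB^\st(\bSig',\frkC)$, and $\rho(W)$ meets $Y^\st$.

The $G$-invariant open set $O=X^\st\cap\wt\Upsilon^{-1}(Y^\st)$ is therefore dense
in $X^\st$, and $\wt\Upsilon$ identifies it with an invariant open subset of
$Y^\st$. By (W2), its geometric quotient $O/G$ is a dense open subset of both
$\MB^\st(\bSig,\calC)$ and $\MB(\bSig',\ov\frkC)$, and the Poisson morphism
$\Upsilon$ identifies these two open subsets.
\end{proof}

\begin{remark}\label{rmk:needed}
Invariant theory alone does not show that $O$ is nonempty. Let $\mathbb C^\times$
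act with weights $(1,-1)$ and $(1,1)$ on two planes meeting at the origin. Let $Y$
be their union, and $X$ the complement of a coordinate axis in the second plane.
Then $X$ is affine and open in $Y$, both have stable points, and both quotients
are affine lines. Yet the induced map of quotients is constant.
\end{remark}

\appendix

\section{Existence of unfolding parameters}\label{app}

We check that \eqref{eq:parameters} can be satisfied, in the notation of
Section~\ref{sec:local}. Embed $G$ in some $\mathrm{GL}(V)$. Let $Z_j$ be the
identity component of the center of $H_j$, so that $Z_G(Z_j)=H_j$. An element
$x\in H_j$ preserves the weight spaces of $Z_j$ in $V$. For generic $z\in Z_j$,
the spectra of $xz$ on distinct weight spaces are disjoint. Anything commuting
with $xz$ then preserves these spaces, so $Z_G(xz)\subset H_j$.

Taking $x=1$ gives $t_j\in Z_j$ with $Z_G(t_j)=H_j$ for $j\ge2$. Fix $h\in\calC$.
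A generic $t_1\in Z_1$ then satisfies both $Z_G(t_1)=H$ and
$Z_G(h(t_2\cdots t_r)^{-1}t_1^{-1})\subset H$. Since the $t_j$ are central in $H$,
the last inclusion holds for all $h\in\calC$.

\begin{thebibliography}{99}

\bibitem{AKSM}
A.~Alekseev, Y.~Kosmann-Schwarzbach, and E.~Meinrenken,
\emph{Quasi-Poisson manifolds}, Canad. J. Math. \textbf{54} (2002), 3--29.

\bibitem{AMM}
A.~Alekseev, A.~Malkin, and E.~Meinrenken,
\emph{Lie group valued moment maps}, J. Differential Geom. \textbf{48} (1998),
445--495.

\bibitem{Boa}
P.~Boalch, \emph{Geometry and braiding of Stokes data; fission and wild character
varieties}, Ann. of Math. (2) \textbf{179} (2014), 301--365.

\bibitem{Bor}
A.~Borel, \emph{Linear algebraic groups}, second ed., Graduate Texts in
Mathematics, vol.~126, Springer-Verlag, New York, 1991.

\bibitem{CG}
N.~Chriss and V.~Ginzburg, \emph{Representation theory and complex geometry},
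Birkh\"auser, Boston, 1997.

\bibitem{Hir}
K.~Hiroe, \emph{Deformation of moduli spaces of meromorphic $G$-connections on
$\mathbb P^1$ via unfolding of irregular singularities}, arXiv:2407.20486.

\bibitem{HY}
K.~Hiroe and D.~Yamakawa, \emph{Unfolding of wild character varieties},
arXiv:2511.01221.

\bibitem{Kem}
G.~R. Kempf, \emph{Instability in invariant theory}, Ann. of Math. (2)
\textbf{108} (1978), 299--316.

\bibitem{Kli}
M.~Klime\v{s}, \emph{Wild monodromy of the Fifth Painlev\'e equation and its action
on wild character variety: an approach of confluence}, Ann. Inst. Fourier
(Grenoble) \textbf{74} (2024), 121--192.

\bibitem{LBS}
D.~Li-Bland and P.~\v{S}evera, \emph{Moduli spaces for quilted surfaces and Poisson
structures}, Doc. Math. \textbf{20} (2015), 1071--1135.

\bibitem{Mei}
E.~Meinrenken, \emph{Introduction to moduli spaces and Dirac geometry},
arXiv:2506.04150.

\bibitem{Mel}
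A.~Mellit, \emph{Cell decompositions of character varieties}, arXiv:1905.10685.

\bibitem{PR}
E.~Paul and J.-P. Ramis, \emph{Dynamics of the fifth Painlev\'e foliation},
Handbook of geometry and topology of singularities VI: Foliations, Springer, Cham,
2024, pp.~307--381.

\bibitem{Sev}
P.~\v{S}evera, \emph{Moduli spaces of flat connections and Morita equivalence of
quantum tori}, arXiv:1106.1366.

\end{thebibliography}

\end{document}
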